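\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\qrej}{q_{\mathrm{rej}}}

\begin{document}

\title{Local reductions from in-place verifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jahanjou, Miles, and Viola showed that non-deterministic time
$T \ge 2^n$ reduces to a 3SAT instance with $T \cdot \log^{O(1)} T$
clauses such that each bit of the $i$th clause depends on $O(1)$ bits
of $i$. We give a short, self-contained proof of their theorem,
including its trade-off between size and decision-tree depth for all
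$T \ge n$.

Our formula has three kinds of clauses. Together they say that a
small-space verifier with oracle access to a proof never rejects. The
formula is local because each tape of the verifier is written down
starting from its head. It is small because the verifier can check a
computation while holding just one pointer into it.
\end{abstract}

\section{Introduction and our results} \label{s-intro}

A non-deterministic computation of length $T$ can be expressed by a
3CNF of size $T \cdot \log^{O(1)} T$ \cite{Sch78,PF79,Coo88,GS89}. In
several applications this formula is too long to write down, and one
works with a circuit $D$ that maps $i$ to the $i$th clause. Then the
complexity of $D$ matters as much as the size of the formula. This is
so in time-space lower bounds for SAT \cite{FLMV05,Mel06}, and in
Williams' derivation of circuit lower bounds from satisfiability
algorithms \cite{Wil13,Wil14}, where $D$ becomes part of the circuit
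handed to the algorithm.

It was known that $D$ can be in NC$^1$ for formulas of quasilinear size
\cite{BGHSV05}, and in AC$^0$ for formulas of polynomial size
\cite{ASW09}. Jahanjou, Miles, and Viola \cite{JMV13} then obtained
quasilinear size with $D$ in NC$^0$. Their proof builds a circuit out
of several components and designs a separate labeling for the gates of
each, so that every wire can be followed locally.

\subsection{Our results} \label{s-results}

We give a simpler proof of the main theorem of \cite{JMV13}, for the
full range of parameters. It involves no intermediate circuit, and
locality is verified only once, for a single step of a Turing machine.

\begin{restatable}[Local reductions \cite{JMV13}]{theorem}{tmain}
\label{t-main}
Let $M$ be an algorithm that takes time $T = T(n) \ge n$ on pairs
$(x,y)$ with $|x| = n$. From $x$, $T$, and any $r$ with
$1 \le r \le n$, one can construct in time $\poly(n, \log T)$ a circuit
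$D : \zo^\ell \to \zo^{3v+3}$, with $v = \Theta(\ell)$, whose values
are the clauses of a 3CNF $\phi$ and which has these properties.
\begin{enumerate}
\item $\phi$ is satisfiable if and only if $M(x,y) = 1$ for some
$y \in \zo^T$.
\item $\ell = \max(\log T, n/r) + O(\log n) + O(\log\log T)$, and every
output bit of $D$ is computed by a decision tree of depth
$\log r + O(1)$.
\end{enumerate}
\end{restatable}

Here a clause is given by three $v$-bit variable names and three signs.
When $T = 2^{\Omega(n)}$, a constant $r$ gives $T \cdot \log^{O(1)} T$
clauses and constant locality. As in \cite{JMV13}, algorithms are
modeled by random-access Turing machines; see \S\ref{s-together}.

The proof gives slightly more. There is one set of $\log r + O(1)$
index bits such that, once they are fixed, each output bit of $D$ is a
constant or a copy of an index bit. So for $T = 2^n$ the formula is
described by $O(1)$ projections.

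\paragraph{Related work.}
Ben-Sasson and Viola \cite[Theorem 2.2]{BV14} give a reduction for
$T = 2^n$ in which $D$ has locality $1$ after $O(\log n)$ index bits
are fixed; Tomar \cite{Tom26} revisits it. That guarantee does not by
itself yield constant locality, since an output bit may depend on all
the fixed bits. Balasubramanian and Majumdar \cite{BM26} simulate
deterministic multitape machines by circuits in which the predecessors
of a gate are found by editing its name in place. Their editing
programs may read many bits, but working in place is central for them,
as it is here.

\subsection{Techniques} \label{s-techniques}

\paragraph{Background: the earlier proof.}
To check a random-access computation, one lists its steps once by time
and once by memory address, and compares neighbors in each list. This
idea goes back to Gurevich and Shelah \cite{GS89}; see also
\cite{Mel06,NEU12}. The two lists can be connected by a routing network
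\cite{PS94,BCGT13}. We use both ideas.

To make the resulting circuit local, \cite{JMV13} introduce
\emph{spreading computation}: gates are named by the configurations of
a machine that computes the wiring. We borrow the idea of naming by
configurations. In \cite{JMV13} a configuration reserves room for the
state in every cell, and it carries a clock to keep the circuit
acyclic. This blows up the size polynomially, so the technique is
applied only to small components. The rest is handled by De Bruijn
networks with dummy packets, a redundant counter, an additional
permutation that avoids adding $1$ to an index, and a circuit that
fetches the bits of $x$.

\paragraph{Configurations without overhead.}
Two changes remove the blow-up. First, we use circular binary tapes and
write each one starting from its head. This is the familiar convention
of moving the tape instead of the head (cf.~\cite{Moo91}). A machine
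with $S$ cells then has $O(2^S)$ configurations, and a step is a
rotation plus $O(1)$ edits at fixed positions, which is a local map.

Second, we do not turn configurations into gates. We only write the
implications ``if this configuration is reached, so is the next,'' as
in the standard encoding of reachability by clauses \cite{JLL76}. A
third literal lets the next configuration depend on a bit of an oracle.
Configurations that are never reached are set to false, so cycles and
meaningless configurations are harmless and no clock is needed.

\paragraph{One pointer.}
With no blow-up, we can apply this to a single machine that performs
the entire verification. What is left is a programming task, in which
locality plays no role and time is free: check a computation of length
about $2^t$ using one $t$-bit pointer and a small workspace. Adding $1$
to the pointer is now trivial. The only difficulty is to move between
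the two lists without a second pointer. This is solved by the theorem
of Bene\v{s} \cite{Ben64}, which lets us apply any permutation to the
pointer one bit at a time, and then undo it. This reading of the
theorem is known from work on computation without memory \cite{BGT13}.

\paragraph{Organization.}
In \S\ref{s-local} we turn any verifier into a local formula. In
\S\ref{s-routing} we recall Bene\v{s}' theorem and its proof. In
\S\ref{s-together} we describe the verifier and prove Theorem
\ref{t-main}.

\section{From verifiers to local formulas} \label{s-local}

\begin{definition} \label{d-verifier}
A \emph{verifier} $V$ is a deterministic Turing machine with two
circular tapes over $\zo$: a \emph{query tape} of $m$ cells and a
\emph{work tape} of $s$ cells. A \emph{configuration} is a triple
$c = (q,a,u)$, where $q$ is the state and $a \in \zo^m$, $u \in \zo^s$
are the two tapes, each read starting from the cell under its head.

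The verifier runs with a \emph{proof} $P : \zo^m \to \zo$ and an
\emph{input} consisting of blocks $B_k \in \zo^m$ for $k \in \zo^d$,
where $d \le m$. At each step it sees $q$, the scanned bits $a_1$ and
$u_1$, and the bit $P(a)$. Based on these it chooses a new state, and
either
\begin{itemize}
\item overwrites the scanned bits and moves each head by at most one
cell, or
\item \emph{loads}, that is, replaces $a$ by $B_k$, where $k$ is the
first $d$ bits of $a$.
\end{itemize}
The run goes on forever. It \emph{accepts} if it never enters a
designated state $\qrej$.
\end{definition}

\begin{lemma} \label{l-local}
Fix a verifier $V$. Given $m,s,d$, the blocks $B_k$, and a start
configuration $c_0$, one can construct in time $\poly(m,s,2^d)$ a
circuit $D : \zo^\ell \to \zo^{3v+3}$, with $\ell, v = m+s+O(1)$, whose
values are the clauses of a 3CNF $\phi$ such that:
\begin{enumerate}
\item $\phi$ is satisfiable if and only if the run of $V$ from $c_0$
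accepts for some proof $P$.
\item There is a set of $d+O(1)$ index bits such that, once they are
fixed, each output bit of $D$ is a constant or a copy of an index bit.
In particular each output bit is computed by a decision tree of depth
$d+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add unused states until their number is a power of two, so that
configurations are exactly the bit strings of some length $m+s+O(1)$.
Let $\nxt(c,b)$ be the configuration that follows $c$ when the proof
bit seen is $b$.

The formula has a variable $R_c$ for each configuration $c$, and a
variable $P_a$ for each $a \in \zo^m$. For every $c = (q,a,u)$ and
$b \in \zo$ it has the clauses
\[
R_{c_0}, \qquad\qquad
\neg R_c \,\vee\, (P_a \ne b) \,\vee\, R_{\nxt(c,b)}, \qquad\qquad
\neg R_{(\qrej,a,u)}.
\]
Here $(P_a \ne b)$ is the literal $P_a$ if $b=0$ and $\neg P_a$ if
$b=1$, and in the unit clauses the literal is repeated three times. An
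index consists of $c$, $b$, and two bits that select one of the three
clauses (the first is selected twice). We name $R_c$ by $1c$, and $P_a$
by $0a$ padded with zeros.

(1) Suppose the run accepts with proof $P$. Set $P_a := P(a)$, and make
$R_c$ true exactly when $c$ occurs in the run. This satisfies every
clause. Conversely, take a satisfying assignment and let $P(a) := P_a$.
By induction, clauses of the first two kinds force $R_c$ to be true for
every $c$ in the run with proof $P$. By the third kind, no such $c$ has
state $\qrej$.

(2) Fix the two selector bits, $b$, $q$, $a_1$, $u_1$, and the first
$d$ bits of $a$. This determines the signs, the new state, and the
action of $V$. A load replaces $a$ by a known block and leaves $u$
alone. Any other action overwrites $a_1$ and $u_1$ with known bits and
rotates each of $a$ and $u$ by a known amount. In both cases each bit
of $\nxt(c,b)$ is a constant or a specific bit of $c$. The same is
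plainly true of the other names in the clause. Going through the
$O(2^d)$ settings of the fixed bits, we can write down all the decision
trees, and hence $D$, in the stated time.
\end{proof}

\section{Routing in place} \label{s-routing}

Let $i \le t$ and $f : \zo^t \to \zo$. The \emph{switch} in direction
$i$ with \emph{control} $f$ is the map on $\zo^t$ that flips bit $i$ of
$w$ if $f(w')=1$, where $w'$ is $w$ with bit $i$ set to $0$, and
otherwise leaves $w$ alone. Whatever $f$ is, a switch is its own
inverse. Any permutation of $\zo^t$ that changes only bit $i$ is a
switch, because it fixes or swaps each pair of strings differing in
that bit.

\begin{lemma}[Bene\v{s} \cite{Ben64}] \label{l-benes}
Every permutation $\pi$ of $\zo^t$ is a composition of $2t-1$ switches
whose directions are $1,2,\ldots,t,\ldots,2,1$.
\end{lemma}

\begin{proof}
We recall the standard induction. The case $t=1$ is clear. For $t>1$,
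consider two perfect matchings on $\zo^t$. One joins $w$ and $w'$ if
they differ only in the first bit, and the other if $\pi(w)$ and
$\pi(w')$ do. A union of two matchings has no odd cycle, so it has a
proper coloring $\chi : \zo^t \to \zo$.

Let $\alpha$ replace the first bit of $w$ by $\chi(w)$, and let $\beta$
replace the first bit of $\pi(w)$ by $\chi(w)$. Since $\chi$ is proper
on both matchings, $\alpha$ and $\beta$ are permutations, and so they
are switches in direction $1$. The permutation
$\rho := \beta\pi\alpha^{-1}$ sends $\alpha(w)$ to $\beta(\pi(w))$, and
both strings begin with $\chi(w)$. Thus $\rho$ preserves the first bit.
Apply the induction hypothesis to each half of the cube and run the two
sequences side by side. This writes $\rho$ as a composition of switches
in directions $2,\ldots,t,\ldots,2$. Finally, $\pi = \beta\rho\alpha$.
\end{proof}

\section{Putting it together} \label{s-together}

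A \emph{random-access Turing machine} has a finite control, a memory of
bits, and a constant number of ordinary tapes of $O(\log T)$ cells. One
of these tapes is binary and holds an \emph{address}. In a step the
machine reads and overwrites the memory bit at that address, and makes
an ordinary move on its tapes. Initially the memory holds the input
followed by zeros. Other standard models can be simulated in this one
with polylogarithmic slowdown (cf.~\cite{GS89,NEU12}), which affects
only the $O(\log\log T)$ term of Theorem \ref{t-main}.

Let $X = X_0 \cdots X_{L-1}$ be a self-delimiting encoding of $(x,T)$
with $L = O(n + \log T)$ bits. Let $N$ be the non-deterministic
random-access machine that on input $X$ guesses $y \in \zo^T$ and
simulates $M(x,y)$. If the result is $1$, it enters an accepting state
and idles there. Choose $T' = T \cdot \log^{O(1)} T$ larger than $L$
plus the running time of $N$, and set
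\[
t := \lceil \max(\log T', n/r) \rceil .
\]
We identify $\zo^t$ with $\{0,\ldots,2^t-1\}$.

A \emph{snapshot} of $N$ consists of its state, tapes, and head
positions, but not its memory. A \emph{record} consists of a snapshot,
a bit \emph{read}, and a bit \emph{written}. Its address is the one in
its snapshot. We write records as strings of $O(t)$ bits, with fields
at positions that depend only on $t$. The next lemma is the usual check
by sorting.

\begin{lemma} \label{l-records}
$N$ accepts $X$ if and only if there are records $z_0,\ldots,z_{2^t-1}$
and a permutation $\pi$ of $\zo^t$ such that:
\begin{enumerate}[(a)]
\item For $w < L$, the record $z_w$ has address $w$ and writes $X_w$.
\item The snapshot of $z_L$ is the initial one, and that of $z_{2^t-1}$
is accepting. For $w > L$, the machine $N$ has a move from the snapshot
of $z_{w-1}$ to that of $z_w$ which reads and writes the bits given in
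$z_{w-1}$.
\item The pairs $(\text{address of } z_{\pi(w)},\ \pi(w))$ increase
lexicographically with $w$. If $w>0$ and $z_{\pi(w-1)}$ has the same
address as $z_{\pi(w)}$, then $z_{\pi(w)}$ reads the bit written by
$z_{\pi(w-1)}$; otherwise it reads $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any list of records, exactly one $\pi$ satisfies the first sentence
of (c): it sorts by address and breaks ties by position in the list.
For this $\pi$, the second sentence says:
\begin{quote}
$(*)$ Each record reads the bit written by the latest earlier record
with the same address, or $0$ if there is none.
\end{quote}
Given an accepting computation, take $L$ records that read $0$ and
write $X$ to memory, followed by the records of the steps of $N$,
idling until there are $2^t$ in all. This list satisfies (a), (b), and
$(*)$. Conversely, suppose a list satisfies these three conditions. By
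(a), the first $L$ writes turn an all-zero memory into the initial
memory of $N$. By $(*)$, every later record reads the true content of
the memory after the preceding writes. So by (b) the snapshots from
$z_L$ on are those of an accepting computation.
\end{proof}

It remains to check these conditions with one pointer.

\tmain*

\begin{proof}
We describe a verifier $V$, depending only on $M$, that accepts with
some proof if and only if $N$ accepts $X$. Then we apply Lemma
\ref{l-local}.

\paragraph{The proof and the tapes.}
View $P$ as a table with rows $w \in \zo^t$ and $O(t)$ columns. The
query tape holds a row, called the \emph{pointer}, followed by a column
number, so $m = t + O(\log t)$. The first columns of row $w$ hold a
record $z_w$. Another $2t-1$ columns are the truth tables of the
controls of switches in directions $1,\ldots,t,\ldots,1$. Let $\pi$ be
the composition of these switches. Every $P$ defines in this way a list
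of records and a permutation. By Lemma \ref{l-benes}, every list and
every permutation arise from some $P$. So by Lemma \ref{l-records} it
suffices for $V$ to check (a), (b), and (c).

The input of $V$ is $X$, padded with zeros and cut into $2^d$ blocks of
$m$ bits, with $d \ge 0$ as small as possible. Note that
$d \le t \le m$, since $L \le 2^t$.

The work tape has $s = O(\log n + \log t)$ cells. It encodes in binary
an ordinary workspace, and the constant is large enough that this
workspace never wraps around. In the start configuration it holds the
numbers $t,m,d,L$, and the query tape is zero. The verifier tracks the
position of the query head with a counter. Thus it can read or write
any cell of the query tape, and it returns the head to the first cell
before it loads or uses a proof bit.

\paragraph{Moving the pointer.}
The verifier can add or subtract $1$ from the pointer in place, modulo
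$2^t$. It can also apply a switch in direction $i$ in place. To do so
it remembers bit $i$ of the pointer, sets that bit to $0$, queries the
column of the control, and writes back the remembered bit xor the
answer. Applying the switches in order turns the pointer $w$ into
$\pi(w)$, and applying them in reverse order restores $w$. Hence, with
$w$ as the pointer, $V$ can fetch any desired bit of
\[
Y_w := \big(w,\ z_w,\ \pi(w),\ z_{\pi(w)}\big)
\]
or of $Y_{w-1}$, and then restore $w$, using $O(\log t)$ bits of
workspace.

\paragraph{The checks.}
For (a), the verifier runs through $w = 0,\ldots,L-1$ with a counter in
its workspace; this takes $O(\log L) = O(\log n + \log t)$ bits. For
each $w$ it loads the block containing $X_w$ and remembers that bit. It
then sets the pointer to $w$, and checks that $z_w$ has address $w$ and
writes $X_w$.

For (b) and (c), it runs the pointer through all $w \in \zo^t$. The
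conditions at $w$ concern only $L$ and the $O(t)$-bit string
$Y_{w-1}Y_w$, which $V$ treats as a read-only input by fetching bits on
demand. They consist of comparing numbers bit by bit, and comparing
snapshots cell by cell with the initial snapshot or according to the
transition table of $N$. This takes $O(\log t)$ additional bits of
workspace.

If a check fails then $V$ enters $\qrej$. If all succeed it idles
forever.

\paragraph{Parameters.}
Lemma \ref{l-local} gives a formula $\phi$ that is satisfiable if and
only if $N$ accepts $X$, that is, if and only if $M(x,y)=1$ for some
$y \in \zo^T$. Both $\ell$ and $v$ are
\[
m + s + O(1) \;=\; t + O(\log n + \log t)
\;=\; \max(\log T, n/r) + O(\log n) + O(\log\log T).
\]
Since $m \ge t \ge \max(\log T, n/r)$, we have
$L = O(n + \log T) = O(rm)$. So $d \le \log r + O(1)$, and the decision
trees have depth $\log r + O(1)$. The time to construct $D$ is
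$\poly(m,s,2^d) = \poly(n,\log T)$.
\end{proof}

\end{document}
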